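\documentclass[10pt,reqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Enhanced Near Cloaking Using the Dirichlet Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short variational proof of the theorem of Ammari, Kang, Lee
and Lim that a radial coating whose Generalized Polarization Tensors vanish up
to order $N$ produces a near-cloak with error $O(\rho^{2N+2})$. Low frequencies
do not see the coating, and at high frequencies it is trapped between a hole and
a perfect conductor. No equation is solved inside the coating, and no tensor of
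higher order is estimated. The constant is explicit and does not depend on the
coating.
\end{abstract}

\noindent {\footnotesize {\bf AMS subject classifications.} 35R30, 35J20}

\noindent {\footnotesize {\bf Key words.} near-cloaking, generalized
polarization tensor, Dirichlet principle}

\section{Introduction}

In electrical impedance tomography a body is observed only through its
Dirichlet-to-Neumann (DtN) map. This map is unchanged when the conductivity is
pushed forward by a transformation fixing the boundary. Greenleaf {\it et al.}
\cite{glu} exploited this invariance, with a transformation that opens a point
into a ball, to build singular conductivities which cannot be told from a
constant one. The same mechanism underlies the electromagnetic cloaks of Pendry
{\it et al.} \cite{pendry} and Leonhardt \cite{leonhardt}.

Kohn {\it et al.} \cite{ksvw} removed the singularity by opening a disk of small
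radius $\rho$ in place of a point, at the price of an error of order $\rho^2$ in
two dimensions. Ammari, Kang, Lee and Lim \cite{akll} discovered that the error
drops to $\rho^{2N+2}$ if the small disk is insulated and surrounded by
concentric layers which cancel its generalized polarization tensors (GPTs) up to
order $N$. Heumann and Vogelius \cite{hv} extended the scheme to cores of
arbitrary conductivity. The existence of the layers, which is a hypothesis in
the theorem of \cite{akll}, was established by Sun and Deng \cite{sd}. For
noncircular layers we refer to \cite{dlt}.

Our purpose is to simplify the proof of the $\rho^{2N+2}$ estimate. The argument
of \cite{akll}, which is also followed in three dimensions in \cite{gl},
separates variables in the layered medium, expresses every eigenvalue of the DtN
map through the corresponding GPT, and bounds the growth of the GPTs of all
orders. We replace these steps by one use of the Dirichlet principle. Boundary
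data of frequency at most $N$ are not perturbed at all, and they split off
because the DtN map is symmetric. For the remaining data, discarding the energy
stored in the structure gives a lower bound, and a trial function vanishing on
the structure gives an upper bound. Neither bound involves the coating.

The comparison of an inclusion with a hole and with a perfect conductor is
classical. It was used for near-cloaking in \cite{ksvw}, together with the
asymptotics of \cite{fv}, to obtain the order $\rho^2$, and that is the earlier
argument closest to ours; see also \cite{as} for a comparison with extreme
inclusions. The solutions in an annulus that we need are well known
\cite{bl, gh}. What is added here is the observation that the same comparison,
made after the low frequencies have been removed, gives the full enhanced rate.

Section 2 recalls the GPT-vanishing condition and puts it in the form we use.
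The theorem is proved in Section 3. Section 4, which is not needed for the
proof, treats a single coating and the three dimensional case. A short
conclusion follows.

\section{Exterior fields of GPT-vanishing structures}

Let $B_r$ be the open disk of radius $r$ about the origin, and let $(r,\theta)$
be polar coordinates. By a {\it structure} we mean a bounded measurable function
$\sigma$ on $\RR^2$ which equals $1$ for $r>2$, vanishes on a core $B_a$ with
$0\le a<2$, and is bounded below by a positive constant outside the core. The
case $a=0$ means that there is no insulated core. The cloak of \cite{akll} has
$a=1$, and $\sigma$ is radial and piecewise constant in $1<r<2$.

The equation $\nabla\cdot\sigma\nabla U=0$ is understood weakly, for
$U\in H^1_{\rm loc}$. It thus contains the transmission conditions between
layers and the condition of zero flux on $\p B_a$. The values of $U$ inside the
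core play no role.

For a harmonic polynomial $H$, let $U$ solve
\begin{equation}\label{free}
\nabla\cdot\sigma\nabla U=0 \quad\mbox{in }\RR^2,\qquad
U-H=O(r^{-1})\quad\mbox{as } r\to\infty .
\end{equation}
The solution is unique outside the core, since the difference $w$ of two
solutions satisfies
$\int_{B_R}\sigma|\nabla w|^2=\int_{\p B_R}\overline{w}\,\p_r w=O(R^{-2})$. The
function $U-H$ is harmonic for $r>2$, and the contracted GPTs are its Fourier
coefficients there. Precisely, for $H=r^n\cos n\theta$,
\begin{equation}\label{gpt}
U-H=-\sum_{m=1}^\infty
\frac{M^{cc}_{mn}\cos m\theta+M^{sc}_{mn}\sin m\theta}{2\pi m\,r^m},
\qquad r>2,
\end{equation}
and $H=r^n\sin n\theta$ gives $M^{cs}_{mn}$ and $M^{ss}_{mn}$ in the same way.
As in \cite{akll}, $\sigma$ is called {\it GPT-vanishing of order $N$} if all
these numbers are zero for $m,n\le N$.

Suppose that $\sigma$ is radial and GPT-vanishing of order $N$, and take
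$H=r^ne^{in\theta}$ with $1\le n\le N$. For every angle $\alpha$ the function
$e^{-in\alpha}U(r,\theta+\alpha)$ also solves \eqref{free}, so it equals $U$
outside the core. Hence only the term $m=n$ can occur in $U-H$, and that term is
zero by hypothesis. Taking real and imaginary parts, and noting that constants
are solutions, we get
\begin{equation}\label{neutral}
\begin{array}{l}
\mbox{for every harmonic polynomial $H$ of degree at most $N$, there is}\\
\mbox{a solution of $\nabla\cdot\sigma\nabla U=0$ in $\RR^2$ with $U=H$ for
$r>2$.}
\end{array}
\end{equation}
Neither the GPTs nor the radial symmetry will be used again.

\section{Near-cloaking using the Dirichlet principle}

Let $\gamma$ be a bounded conductivity on $B_2$, scalar or symmetric
matrix-valued, which vanishes on a smaller (possibly empty) concentric disk and
is uniformly positive elsewhere. Its DtN map
$\Lambda[\gamma]:H^{1/2}(\p B_2)\to H^{-1/2}(\p B_2)$ is given by
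$\la\Lambda[\gamma]f,g\ra=\int_{B_2}\gamma\nabla u_f\cdot\nabla u_g$, where
$u_f$ solves $\nabla\cdot\gamma\nabla u_f=0$ with boundary value $f$. When
$\gamma$ vanishes on $B_1$, this is the map with an insulating condition on
$\p B_1$ which is written $\Lambda_{B_2,B_1}[\gamma]$ in \cite{akll}, while
$\Lambda[1]$ is $\Lambda_{B_2,\emptyset}[1]$. We work with real functions, which
does not affect operator norms. The map $\Lambda[\gamma]$ is bounded and
symmetric, and the Dirichlet principle states that
\begin{equation}\label{dirichlet}
\la\Lambda[\gamma]f,f\ra=\min\Big\{\int_{B_2}\gamma\nabla u\cdot\nabla u
\ :\ u\in H^1(B_2),\ u=f\mbox{ on }\p B_2\Big\}.
\end{equation}

For $0<\rho<1$ put $\sigma_\rho(\Bx)=\sigma(\Bx/\rho)$, so that $\sigma_\rho=1$
on the annulus $A=\{2\rho<r<2\}$. We write
$$
E_\rho(f)=\la\Lambda[\sigma_\rho]f,f\ra,\qquad
E(f)=\la\Lambda[1]f,f\ra,\qquad
\tau_k=\frac{1-\rho^{2k}}{1+\rho^{2k}}\quad(k\ge1).
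$$
The numbers $\tau_k$ lie in $(0,1)$ and increase with $k$.

\begin{prop}\label{mainprop}
If a structure $\sigma$ satisfies \eqref{neutral}, then for $0<\rho<1$ and
$f\in H^{1/2}(\p B_2)$
\begin{equation}\label{sandwich}
\tau_{N+1}\,E(f)\le E_\rho(f)\le\tau_{N+1}^{-1}\,E(f).
\end{equation}
\end{prop}

The two constants have a simple meaning. They are the factors by which a hole
and a perfect conductor of radius $2\rho$ change the energy of the data
$\cos(N+1)\theta$.

\medskip

\noindent{\it Proof of Proposition \ref{mainprop}}.
By density we may assume that $f$ is a trigonometric polynomial. Write $f=p+g$,
where $p$ has degree at most $N$ and $g=\sum_{k>N}g_k$, with $g_k$ a combination
of $\cos k\theta$ and $\sin k\theta$. Since $\Lambda[1]$ multiplies the
frequency $k$ by $k/2$, we have $\la\Lambda[1]p,g\ra=0$ and
$E(f)=E(p)+\sum_{k>N}E(g_k)$.

Let $P$ be the harmonic polynomial equal to $p$ on $\p B_2$, and apply
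\eqref{neutral} to $H(\Bx)=P(\rho\Bx)$. Then $U(\Bx/\rho)$ is a solution for
$\sigma_\rho$ which coincides with $P$ on $A$. Thus
$\Lambda[\sigma_\rho]p=\Lambda[1]p$, and the symmetry of $\Lambda[\sigma_\rho]$
gives
\begin{equation}\label{split}
E_\rho(f)=E(p)+E_\rho(g).
\end{equation}

To bound $E_\rho(g)$, consider the two harmonic functions on $A$
$$
v^\pm=\sum_{k>N}
\frac{(r/2)^k\pm\rho^{2k}(2/r)^k}{1\pm\rho^{2k}}\;g_k(\theta).
$$
On $r=2\rho$ we have $\p_rv^+=0$ and $v^-=0$. On $r=2$ we have $v^\pm=g$ and
$\p_rv^\pm=\sum_{k>N}\frac k2\tau_k^{\pm1}g_k$. By Green's formula,
$$
\int_A|\nabla v^\pm|^2=\sum_{k>N}\tau_k^{\pm1}E(g_k).
$$
The function $v^-$, extended by zero to $B_{2\rho}$, is admissible in
\eqref{dirichlet} for the data $g$. Hence $E_\rho(g)\le\int_A|\nabla v^-|^2$. On
the other hand, every admissible $u$ satisfies
$\int_A\nabla v^+\cdot\nabla(u-v^+)=0$, again by Green's formula, and therefore
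$$
\int_{B_2}\sigma_\rho|\nabla u|^2\ge\int_A|\nabla u|^2\ge\int_A|\nabla v^+|^2 .
$$
We have shown that
$$
\sum_{k>N}\tau_kE(g_k)\le E_\rho(g)\le\sum_{k>N}\tau_k^{-1}E(g_k).
$$
Add $E(p)$ throughout. Since $\tau_{N+1}\le\tau_k<1$ for $k>N$, \eqref{split}
yields \eqref{sandwich}. \hfill$\Box$

\medskip

It remains to open the small core. The transformation used in \cite{akll} is
$F_\rho(\Bx)=\varphi(|\Bx|)\,\Bx/|\Bx|$, where $\varphi$ is the piecewise linear
function taking the values $0,1,\frac32,2$ at the nodes $0,\rho,\frac32,2$. It
is a bi-Lipschitz map of $\overline{B_2}$ onto itself which fixes $\p B_2$
pointwise and sends $B_\rho$ onto $B_1$. The cloak is the push-forward
$$
(F_\rho)_*\sigma_\rho=
\frac{DF_\rho\,\sigma_\rho\,DF_\rho^T}{|\det DF_\rho|}\circ F_\rho^{-1}.
$$
We recall the usual invariance argument \cite{glu, ksvw}. The map
$w\mapsto w\circ F_\rho$ is a bijection of $H^1(B_2)$ which preserves boundary
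values, and a change of variables gives
$$
\int_{B_2}\big((F_\rho)_*\sigma_\rho\big)\nabla w\cdot\nabla w
=\int_{B_2}\sigma_\rho\,|\nabla(w\circ F_\rho)|^2 .
$$
So the two conductivities have the same minimum in \eqref{dirichlet}, and the
symmetric operator $T=\Lambda[(F_\rho)_*\sigma_\rho]-\Lambda[1]$ has the
quadratic form $E_\rho-E$.

We give $H^{1/2}(\p B_2)$ the standard Hilbert norm
$\|f\|^2=\|f\|_{L^2}^2+E(f)$, and $H^{-1/2}(\p B_2)$ the dual norm. By symmetry,
\eqref{sandwich}, and the inequality $1-\tau_{N+1}\le\tau_{N+1}^{-1}-1$,
$$
\|T\|=\sup_{\|f\|=1}|E_\rho(f)-E(f)|\le\tau_{N+1}^{-1}-1 .
$$
This proves the main theorem of \cite{akll} in the following form.

\begin{theorem}\label{mainthm}
Let $\sigma$ be a radial GPT-vanishing structure of order $N$ or, more
generally, any structure satisfying \eqref{neutral}. Then for $0<\rho<1$
\begin{equation}\label{main}
\Big\|\Lambda\big[(F_\rho)_*\sigma_\rho\big]-\Lambda[1]\Big\|
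_{H^{1/2}(\p B_2)\to H^{-1/2}(\p B_2)}
\le\frac{2\rho^{2N+2}}{1-\rho^{2N+2}} .
\end{equation}
In particular, the left-hand side is at most $3\rho^{2N+2}$ for $\rho\le1/2$.
\end{theorem}

In \cite{akll} the parameter $\rho$ is small. If one wants a single constant on
the whole interval $0<\rho<1$, it suffices to note that
$0\le E_\rho\le\|\sigma\|_\infty E$ by \eqref{dirichlet}, so that
$\|T\|\le\|\sigma\|_\infty$. Using this when $\rho^{2N+2}>1/2$, and \eqref{main}
otherwise, we get $\|T\|\le4\|\sigma\|_\infty\rho^{2N+2}$.

We also point out that, for a structure which is not radial, \eqref{neutral}
requires the GPTs to vanish for $n\le N$ and all $m$, and not only for
$m,n\le N$.

\section{Examples}

\noindent{\bf Example 1}. Let $a=1$ and $\sigma=5/3$ in $1<r<2$. This is a
neutral coated disk of Hashin's type \cite{milton}. The function equal to
$\frac45(r+r^{-1})e^{i\theta}$ in the coating and to $re^{i\theta}$ for $r>2$ is
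a solution, so \eqref{neutral} holds with $N=1$. Another solution equals
$4(r^2+r^{-2})\cos2\theta$ in the coating and
$\big(21(r/2)^2-4(2/r)^2\big)\cos2\theta$ for $r>2$. Rescaling it, we find
$$
T(\cos2\theta)=\frac{8\rho^4}{21-4\rho^4}\cos2\theta .
$$
Thus the exponent in \eqref{main} is attained in this case.

\medskip

\noindent{\bf Example 2}. In three dimensions, assume \eqref{neutral} with balls
in place of disks, and let $g_k$ be spherical harmonics of degree $k$. Put
$q_k=\rho^{2k+1}$. The radial factors in $v^\pm$ become
$$
\frac{(r/2)^k+c\,q_k(2/r)^{k+1}}{1+c\,q_k},\qquad
c=\frac{k}{k+1}\ \mbox{ for }v^+,\qquad c=-1\ \mbox{ for }v^-,
$$
and the numbers $\tau_k$ and $\tau_k^{-1}$ are replaced by
$$
\frac{1-q_k}{1+\frac{k}{k+1}q_k}\ge1-2q_k
\qquad\mbox{and}\qquad
\frac{1+\frac{k+1}{k}q_k}{1-q_k}\le1+\frac{3q_k}{1-q_k}.
$$
The rest of Section 3 is unchanged and gives
$\|T\|\le3\rho^{2N+3}/(1-\rho^{2N+3})$. This is the rate obtained in \cite{gl}.

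\section{Conclusion}

The enhanced near-cloaking estimate rests on two properties of the structure: it
leaves harmonic polynomials of degree at most $N$ undisturbed, and the energy it
stores is nonnegative. The Dirichlet principle turns them into the two-sided
bound \eqref{sandwich}. The number, shapes and conductivities of the layers
matter for achieving \eqref{neutral}, but they do not enter the error estimate
\eqref{main}.

\end{document}
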